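\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\epsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\argmin}{arg\,min}
\allowdisplaybreaks

\title{Minimax Slope Estimation and Support Recovery under Gaussian Selection for General Designs and Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Gaussian/probit selection model without an exclusion restriction, the accuracy of the outcome slopes depends on the covariate law. Song (2026) showed that the minimax squared slope risk has order $n^{-2/3}$ when the dimension $d$ is fixed and the covariate density is bounded above and below on a cube. We determine this risk, up to dimension-free constants, for every $d$ and every well-conditioned sub-Gaussian design. It is $d/n$ plus an explicit functional of the distance between the inverse Mills ratio and the affine functions. The second term has order $n^{-2/3}$ for cube and Gaussian designs, $n^{-1/2}$ for a bounded continuous covariate paired with its square, and $n^{-1/3}$ as soon as one covariate is binary. One estimator, built from convex programs and a monotone cubic equation, attains all these rates without knowing the design. For cube and Gaussian designs we also obtain the local minimax rate along every drifting sequence of interior parameters, the $s$-sparse rate $s\log(ed/s)/n+n^{-2/3}$, and, when $s\log(ed/s)\le\sqrt n$, the support boundary $n^{-1/3}+\sqrt{\log(ed)/n}$. The rates with known scale or known correlation sign are determined as well.
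\end{abstract}

\noindent\textbf{Keywords:} sample selection; nonignorable missingness; minimax rates; singular information; sparsity; support recovery.

\section{Introduction}
A regression fitted to respondents mixes the outcome slopes with a selection correction. In the model of \citet{Heckman}, the correction is the inverse Mills ratio multiplied by the covariance $a$ of the two errors. Without an exclusion restriction, $a$ must be learned from the nonlinearity of that ratio, or from the variance and skewness of the observed outcomes. How much nonlinearity can be seen depends on the covariates. We ask how accurately the slopes can be estimated, and their support recovered, for a given covariate law in a given dimension.

\citet{Song} answered these questions for a fixed dimension and a covariate density bounded above and below on a cube. There the minimax squared slope risk has order $n^{-2/3}$, and supports separated by $b_n$ can be recovered exactly when $n^{1/3}b_n\to\infty$. The estimator is a tournament over a finite net. That paper leaves open the sharp rates along drifting sequences, the known-scale problem, and computation.

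Our main result removes both the fixed dimension and the cube. Let $\gamma=(t_0,g)$ be the selection intercept and slopes. Let $\omega(\gamma)$ be the $L^2$ distance, among respondents, from the inverse Mills ratio to the affine functions. For every well-conditioned sub-Gaussian design and all $d\le n$, the minimax squared slope risk has order
\[
 \frac dn+\sup_\gamma\frac{\|g\|^2}{n\,\omega(\gamma)^2+n^{1/3}}
\]
(Theorem~\ref{thm:minimax}). The value $n^{-2/3}$ is the smallest that the second term can take. One dummy variable raises it to $n^{-1/3}$, because the sign of $a$ can then be reversed without changing any respondent mean or variance. The upper bound comes from three residual moments, which are proportional to $a$, $a^2$ and $a^3$.

For a class of designs that includes the cube and Gaussian laws, we allow $d$ to exceed $n$. With $s$-sparse slopes, the local minimax risk has order
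\[
 \frac{s\log(ed/s)}n+\frac{\|g\|^2}{n\|g\|^4+na^4+n^{1/3}}
\]
(Theorem~\ref{thm:sparse}). Taking $s=d$ fixed settles the question of drifting sequences. Theorems~\ref{thm:support} and~\ref{thm:support-hd} extend the support boundary to general designs and to growing dimension. Theorem~\ref{thm:restricted} settles the known-scale problem. On the cube, knowing the scale alone leaves the rate at $n^{-2/3}$, while knowing both the scale and the sign of $a$ gives $n^{-3/4}$.

\paragraph{Related work.}
The use of three respondent cumulants, the projection of the inverse Mills ratio, and a variance-compensating path come from \citet{Song}. Singular information in selection models, and the role of the cube of the correlation, were studied earlier by \citet{LC}, \citet{RCBR} and \citet{JL}. Collinearity between the inverse Mills ratio and the regressors is a familiar difficulty for two-step estimation \citep{LY}; our formula gives its cost for all estimators. \citet{Zhu} analyzes multistage Lasso procedures for sparse semiparametric selection models, under identification conditions on the regressors given the selection index. \citet{YW} obtain exact minimax constants near nonidentification, with a sparse extension for logistic errors-in-variables regression. The comparison of minimax risk with a Hellinger modulus goes back to \citet{DL}.

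Several tools are borrowed. Our Hellinger bound iterates the construction of Stein kernels from a Poincar\'e inequality \citep{CFP,Fathi}. The sign test uses the nearest point of a convex set, as in \citet{GJN}. The sparse estimator uses the small-ball method \citep{KM}, a penalty of the size studied by \citet{BLT}, and the debiasing of \citet{ZZ} and \citet{JM}.

Section~\ref{sec:model} defines the model and Section~\ref{sec:geometry} its geometry. Sections~\ref{sec:estimation}--\ref{sec:restricted} treat estimation, support recovery and the restricted classes. The proofs are in Appendices~\ref{app:pairs}--\ref{app:support}.

\section{The observed experiment and the design class}\label{sec:model}
Let $X\in\R^d$ have law $P$, put $z=(1,X^T)^T$, and let $U,N$ be standard normal, independent of each other and of $X$. We observe $n$ independent copies of $(X,R,RY)$, where
\[
 Y=\bar\beta^Tz+aU+\sqrt{\sigma^2-a^2}\,N,\qquad R=\mathbf 1\{t+U>0\},\qquad t=\gamma^Tz .
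\]
Here $\bar\beta=(\beta_0,\beta)$, $\gamma=(t_0,g)$ and $a=\sigma\rho$. The target is the slope vector $\beta$. We write $G=\|g\|$ for the Euclidean norm of $g$.

Fix $B>0$, a compact interval $I$, $0<\sigma_-<\sigma_+$ and $0<\rho_+<1$. The class $\Theta$ is given by
\[
 \|\bar\beta\|\le B,\qquad \gamma\in\Gamma=I\times\{\|g\|\le B\},\qquad \sigma_-\le\sigma\le\sigma_+,\qquad|\rho|\le\rho_+ .
\]
The subclass $\Theta_s$ requires $\beta$ and $g$ to have at most $s$ nonzero entries each, so $\Theta_s=\Theta$ for $s\ge d$. In $\Theta(b)$ and $\Theta_s(b)$, every nonzero $\beta_j$ has $|\beta_j|\ge b$. The design class $\mathcal P$ consists of all laws with
\[
 \|u^TX\|_{\psi_2}\le L,\qquad \Var(u^TX)\ge L^{-2}\qquad\text{for all unit vectors }u,
\]
where $\psi_2$ denotes the sub-Gaussian norm. Covariates may be discrete, unbounded, or nonlinear functions of one another.

Unless stated otherwise, $c,C$ and the constants in $\asymp$ depend only on $B,I,\sigma_\pm,\rho_+,L$. They do not depend on $n,d,s,P$ or $\theta$. A parameter is \emph{interior} if $(\bar\beta,\sigma,\rho)$ keeps a fixed distance from the boundary of its range; local lower bounds may depend on that distance. For $1\le s\le d$ we put
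\[
 \delta=n^{-1/2},\qquad \eps^2=s\log(ed/s)/n ,
\]
so that $\eps^2=d/n$ when $s=d$. The Hellinger distance $H$ refers to one observation and has no factor $1/2$.

Let $\lambda=\phi/\Phi$, $h=-\lambda'$ and $\kappa=\lambda''$. Then $0<h<1$ and $\kappa>0$ on $\R$ \citep[Lemma A.1]{Song}. Given $X$ and $R=1$, the first three cumulants of $Y$ are
\begin{equation}\label{eq:cumulants}
 M=\bar\beta^Tz+a\lambda(t),\qquad V=\sigma^2-a^2h(t),\qquad a^3\kappa(t).
\end{equation}
Write $\E_R$, $\Cov_R$ and $\|\cdot\|_R$ for expectation, covariance and the $L^2$ norm given $R=1$. Define
\[
 \pi=\argmin_b\|\lambda(t)-b^Tz\|_R,\qquad r=\lambda(t)-\pi^Tz,\qquad \omega(\gamma)=\|r\|_R .
\]
We call $\omega$ the \emph{curvature}. We also use the tangent coefficient and its remainder,
\[
 \pi^\circ=(\lambda(t_0),-h(t_0)g),\qquad Q_\gamma=\lambda(t)-\pi^{\circ T}z .
\]
A subscript $X$, as in $\pi_X$, selects the block of coefficients multiplying $X$.

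\section{Design curvature and slope geometry}\label{sec:geometry}
A change in $a$ can be partly hidden by a change in $\bar\beta$. The next theorem bounds what remains visible.

\begin{theorem}[Matching pairs]\label{thm:pairs}
Let $P\in\mathcal P$. Suppose $\theta,\theta'\in\Theta$ share $\gamma$ and satisfy $\bar\beta'=\bar\beta-(a'-a)\pi$. Put $v=|a'-a|$. Then $\|\beta'-\beta\|\asymp vG$, and the following hold.
\begin{enumerate}
\item[(i)] \emph{Reflection.} If $a'=-a$ and $\sigma'=\sigma$, then $H\le C|a|(\omega+a^2)$.
\item[(ii)] \emph{Shift.} If $\sigma'^2=\sigma^2+(a'^2-a^2)h(t_0)$, then
\[
 H\le Cv\{\omega+J(|a|+v)+(|a|+v)^2\}
\]
with $J=G$. If instead $\sigma'=\sigma$, this holds with $J=1$.
\item[(iii)] \emph{Tangent shift.} If $\pi^\circ$ replaces $\pi$, then (ii) holds with $G^2$ in place of $\omega$.
\end{enumerate}
\end{theorem}
The path of \citet{Song} is the tangent shift with $a=v=G$. The reflection leaves $V$ unchanged, which makes it harder to detect when $\omega$ is small.

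Every design has $\omega\le CG^2$. We call a design \emph{curved} if $\omega(\gamma)\ge c_*\|g\|^2$ on $\Gamma$; constants in statements about curved designs may depend on $c_*$. More generally, set
\[
 \psi(x)=\inf\{\omega(\gamma):\gamma\in\Gamma,\ \|g\|\ge x\},\qquad 0<x\le B .
\]
The design has \emph{exponent} $k$ if $\psi(x)\asymp x^k$, with constants that may depend on $P$. It has exponent $\infty$ if $\psi(x)=0$ for some $x>0$.

\begin{theorem}[Curvature exponents]\label{thm:designs}
Let $P\in\mathcal P$.
\begin{enumerate}
\item[(i)] Suppose $P\ge\ell P_0$, where $P_0\in\mathcal P$ is symmetric about zero and $\Var_{P_0}\{(u^TX)^2\}\ge\ell>0$ for all unit $u$. Then $P$ is curved, with $c_*$ independent of $d$. This covers densities between two positive constants relative to the uniform law on $[-1,1]^d$, and centered Gaussian designs.
\item[(ii)] If some coordinate of $X$ takes only two values, the exponent is $\infty$.
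\item[(iii)] If $X=(X_1,X_1^2)$ and $X_1$ has bounded infinite support, the exponent is $4$.
\item[(iv)] Every design with bounded support has an exponent. It is either $\infty$ or a rational number at least $2$.
\end{enumerate}
\end{theorem}

\section{Moment estimation and slope rates}\label{sec:estimation}
\subsection{Three moment equations}
The population regression of $Y$ on $z$ among respondents has coefficient $\eta=\bar\beta+a\pi$. Let $\zeta=Y-\eta^Tz$ be its residual. From \eqref{eq:cumulants} and $\E_Rr=0$,
\begin{equation}\label{eq:moments}
\begin{gathered}
 \E_R[\zeta\mid X]=ar,\qquad \E_R[\zeta^2\mid X]=\sigma^2+a^2\{r^2-h(t)\},\\
 \E_R\zeta^3=a^3\,\E_R\{\kappa(t)-3h(t)r+r^3\}.
\end{gathered}
\end{equation}
All three carry information about $|a|$. Only the first and third carry information about its sign, so we estimate magnitude and sign separately.

\subsection{An estimator from convex programs}\label{sec:estimator}
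Split the sample into folds of nearly equal size, and write $\Prob_j$ for the average over fold $j$. This subsection uses two folds and $s=d$. The tuning constants $C_1,C_2,C_3$ are sufficiently large class constants, chosen in that order. Put
\[
 \mu=C_1\sqrt{\log(ed/s)/n},\qquad \tau=C_2\eps+n^{-1/3}.
\]
Minimizers are chosen measurably. If a step is undefined, the estimator is zero.

\emph{Step 1.} With $\Psi(x)=x\Phi(x)+\phi(x)$, compute
\begin{equation}\label{eq:probit}
 \wh\gamma\in\argmin_{\gamma'\in\Gamma}\ \Prob_1\{\Psi(\gamma'^Tz)-R\,\gamma'^Tz\}+\mu\|\gamma'\|_1,\qquad \wh t=\wh\gamma^Tz .
\end{equation}
Regress $Y$ and $\lambda(\wh t)$ on $z$ by least squares among the respondents of fold 1, obtaining $\wh\eta$ and $\wh\pi$. Put $\wh\zeta=Y-\wh\eta^Tz$, $\wh r=\lambda(\wh t)-\wh\pi^Tz$ and $\wh u=\wh g/\|\wh g\|$. If $\wh g=0$, let $\wh u$ be any unit vector.

\emph{Step 2.} Let $\E_n$, $\Cov_n$ and $\|\cdot\|_n$ refer to the empirical law of the respondents in fold 2. Let $\wh f$ minimize $\|f\|_n$ over the convex set
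\[
 \mathcal C=\{\lambda(\wh t)-h(\wh t)(\gamma'-\wh\gamma)^Tz-b^Tz:\ \gamma'\in\Gamma,\ \|\gamma'-\wh\gamma\|\le\tau,\ b\in\R^{d+1}\}.
\]
Put $\wh\omega=\|\wh f\|_n$ and $w=\wh f/\wh\omega$, with $w=0$ if $\wh\omega=0$. Minimizing over $\gamma'$ protects the sign test against the error in $\wh\gamma$, which can exceed $\omega$ when $d$ is large.

\emph{Step 3.} Compute
\[
\begin{aligned}
 S_1&=\E_n[wY],&\wh K_1&=\E_n[w\lambda(\wh t)],\\
 S_2&=\Cov_n(\wh\zeta^{\,2},\wh u^TX),&\wh K_2&=\Cov_n(\wh r^{\,2}-h(\wh t),\wh u^TX),\\
 S_3&=\E_n(\wh\zeta-\E_n\wh\zeta)^3,\qquad&\wh K_3&=\E_n\{\kappa(\wh t)-3h(\wh t)\wh r+\wh r^{\,3}\}.
\end{aligned}
\]

\emph{Step 4.} Let $\wh m$ minimize $\bigl|\sum_{j=1}^3(|\wh K_j|m^j-|S_j|)\bigr|$ over $0\le m\le\sigma_+$. With $\sgn 0=1$, set
\[
 \wh a=\wh m\,\sgn\{S_1+\sgn(\wh K_3)S_3\}.
\]
The estimator $\wh\beta$ is the projection of $\wh\eta_X-\wh a\,\wh\pi_X$ onto the ball of radius $B$.

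\subsection{Uniform risk bounds}
With $J=G$, define
\begin{equation}\label{eq:D}
 D=\omega+J|a|+a^2+\sqrt{J\delta}+\delta^{2/3},\qquad
 \underline\omega=\inf\{\omega(\gamma'):\gamma'\in\Gamma,\ \|\gamma'-\gamma\|\le2\tau\}.
\end{equation}

\begin{theorem}[Risk at each parameter]\label{thm:upper}
For all $n,d,p\ge1$, $P\in\mathcal P$ and $\theta\in\Theta$,
\begin{equation}\label{eq:upper}
 \E\|\wh\beta-\beta\|^2\le C\Bigl(\frac dn+\frac{G^2}{nD^2}\Bigr)+\frac{C_p\,a^2G^2}{\{1+na^2(\underline\omega+a^2)^2\}^p}.
\end{equation}
\end{theorem}
The three terms are the costs of dimension, of the shift, and of the reflection.

\begin{theorem}[Minimax risk for every design]\label{thm:minimax}
For all $n,d\ge1$ and every $P\in\mathcal P$,
\[
 \inf_{\wt\beta}\sup_{\theta\in\Theta}\E\|\wt\beta-\beta\|^2\asymp\min\Bigl\{1,\ \frac dn+\Omega_n^2\Bigr\},
 \qquad \Omega_n^2=\sup_{\gamma\in\Gamma}\frac{\|g\|^2}{n\,\omega(\gamma)^2+n^{1/3}}.
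\]
The lower bound holds for estimators that know $P$. The upper bound is attained by $\wh\beta$, which does not use $P$. Always $cn^{-2/3}\le\Omega_n^2\le Cn^{-1/3}$. A design with exponent $k$ has $\Omega_n^2\asymp n^{-(k+2)/(3k)}$, read as $n^{-1/3}$ for $k=\infty$, with constants depending on $\psi$.
\end{theorem}
Every rectangular class in \citet{Song} lies in some $\Theta$, and every design there is curved. The rate $n^{-2/3}$ of that paper is therefore the case $k=2$, and it persists exactly as long as $d=O(n^{1/3})$.

\subsection{Sparse and local rates for curved designs}\label{sec:sparse}
Now let $1\le s\le d$ and use three folds. Compute \eqref{eq:probit} on fold 1. If $\|\wh g\|<\eps$, replace $\wh g$ by $\eps\mathbf e_1$, where $\mathbf e_j$ is the $j$th coordinate vector. Put $\wh G=\|\wh g\|$ and $\wh W=(z,Q_{\wh\gamma}/\wh G^2)$, and give the last coordinate the index $Q$. On fold 2, compute
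\[
 \wt\vartheta\in\argmin_{\|\vartheta'\|\le C_3}\ \tfrac12\Prob_2R(Y-\vartheta'^T\wh W)^2+\mu\|\vartheta'\|_1,\qquad \wt M=\wt\vartheta^T\wh W .
\]
For a positive semidefinite matrix $\Sigma$, let
\begin{equation}\label{eq:debias}
 u_j(\Sigma)\in\argmin_u\ \tfrac12u^T\Sigma u-\mathbf e_j^Tu+C_3\mu\|u\|_1 .
\end{equation}
On fold 3, put $\wh\Sigma=\Prob_3R\wh W\wh W^T$ and
$S_1=\wt\vartheta_Q+u_Q(\wh\Sigma)^T\Prob_3R\wh W(Y-\wt M)$.
Among the respondents of that fold, let $S_3$ be the third central moment of $Y-\wt M$, and let $\wh\kappa$ be the mean of $\kappa(\wh t)$. Let $\wh a$ be the real root of
\[
 \wh G^2x+\wh\kappa x^3=S_1+S_3,
\]
clipped to $[-\sigma_+,\sigma_+]$. The estimator $\wh\beta^{(s)}$ is the projection of $\wt\vartheta_X+\wh a\,h(\wh t_0)\wh g$ onto the ball of radius $B$.

\begin{theorem}[Sparse and local minimax risk]\label{thm:sparse}
Let $P\in\mathcal P$ be curved, let $\eps\le1$, and put
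\[
 \mathcal R(\theta)=\frac{s\log(ed/s)}n+\frac{G^2}{nG^4+na^4+n^{1/3}}.
\]
Then $\E\|\wh\beta^{(s)}-\beta\|^2\le C\mathcal R(\theta)$ for all $\theta\in\Theta_s$. For every interior $\theta\in\Theta_s$, the minimax squared slope risk over
\[
 \{\theta'\in\Theta_{2s}:\ \gamma'=\gamma,\ |a'-a|\le n^{-1/6},\ \|\beta'-\beta\|^2\le\mathcal R(\theta)\}
\]
has order $\mathcal R(\theta)$. The minimax risk over $\Theta_s$ has order $s\log(ed/s)/n+n^{-2/3}$.
\end{theorem}
The constants are uniform in $\theta$, so $\theta$ may drift with $n$. In fixed dimension the local rate is root-$n$ if and only if $G=O(G^2+a^2+n^{-1/3})$. In particular, the shrinking root-$n$ region $G\le Mn^{-1/3}$ found by \citet{Song} has the largest possible order of radius.

\section{The support-separation boundary}\label{sec:support}
For a prespecified positive sequence $b_n$, we say that \emph{recovery is possible} on a sequence of classes if some rule returns $\{j:\beta_j\ne0\}$ with probability tending to one uniformly.

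\begin{theorem}[Every design, fixed dimension]\label{thm:support}
Fix $d$ and $P\in\mathcal P$. Recovery is possible on $\Theta(b_n)$ if and only if $b_n/\Omega_n\to\infty$.
\end{theorem}
Thus the boundary is $n^{-1/3}$ on the cube, $n^{-1/4}$ for the quadratic design, and $n^{-1/6}$ with a binary covariate.

\begin{theorem}[Curved designs, growing dimension]\label{thm:support-hd}
Let $d,s$ and $P$ depend on $n$, with $s\log(ed/s)\le\sqrt n$ and $P\in\mathcal P$ curved with a fixed $c_*$. Recovery is possible on $\Theta_s(b_n)$ if
\[
 n^{1/3}b_n\to\infty\quad\text{and}\quad b_n\ge C\sqrt{\log(ed)/n}\ \text{ for all large }n .
\]
The same two conditions, with a smaller constant $c$ in place of $C$, are necessary.
\end{theorem}

\section{Known sign and known scale}\label{sec:restricted}
If the sign of $\rho$ is known, use it in Step 4. If $\sigma$ is also known, take $S_2=\E_n\wh\zeta^{\,2}-\sigma^2$ and $\wh K_2=\E_n\{\wh r^{\,2}-h(\wh t)\}$ in Step 3, and set $J=1$ in \eqref{eq:D}.

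\begin{theorem}[Restricted classes]\label{thm:restricted}
Let $P\in\mathcal P$.
\begin{enumerate}
\item[(i)] If only $\sigma$ is known, Theorems~\ref{thm:minimax} and~\ref{thm:support} hold unchanged.
\item[(ii)] Suppose $\rho\ge0$ is known, or $\rho\le0$ is known. Then \eqref{eq:upper} holds without its last term. For $d\le n$ and interior $\theta$, including $\rho=0$, the quantity $\mathcal R_+=d/n+G^2/(nD^2)$ is the order of the minimax risk over those $\theta'$ in the restricted class with $\gamma'=\gamma$, $|a'-a|\le\delta/D$ and $\|\beta'-\beta\|^2\le\mathcal R_+$. The risk formula of Theorem~\ref{thm:minimax} and the criterion of Theorem~\ref{thm:support} hold with
\[
 \Omega_n^2=\sup_{\gamma\in\Gamma}\frac{G^2}{n\omega^2+n^{1/2}J+n^{1/3}}.
\]
\end{enumerate}
\end{theorem}
The resulting orders of $\Omega_n^2$ are as follows.
\begin{center}
\begin{tabular}{lccc}
\toprule
Design & Sign unknown & Sign known & Sign and scale known\\
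\midrule
Exponent $k$ & $n^{-(k+2)/(3k)}$ & $n^{-k/(2k-1)}$ & $n^{-(k+1)/(2k)}$\\
Cube or Gaussian & $n^{-2/3}$ & $n^{-2/3}$ & $n^{-3/4}$\\
$X=(X_1,X_1^2)$ & $n^{-1/2}$ & $n^{-4/7}$ & $n^{-5/8}$\\
A binary covariate & $n^{-1/3}$ & $n^{-1/2}$ & $n^{-1/2}$\\
\bottomrule
\end{tabular}
\end{center}

\section{Discussion}
Dimension and weak identification contribute additively to the minimax risk, and the design enters its order only through $\omega$. The slow rate for a binary covariate is a worst case. It occurs when selection depends on that covariate alone, and Theorem~\ref{thm:upper} gives faster rates where the curvature is larger.

Some questions remain. We do not determine the sparse rate for designs that are not curved, the support boundary for $s\log(ed/s)>\sqrt n$, or leading constants. The sparse estimator uses $s$, and the support rules use $b_n$. All results assume the exact Gaussian/probit model and concern exact solutions of the stated convex programs.

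\appendix
\section{Elementary bounds and the matching pairs}\label{app:pairs}
Since $t$ is sub-Gaussian, Cauchy--Schwarz gives $\E[f^2;|t|>T]\le C\|f\|_{L^4}^2/T$. If $\|f\|_{L^4}\le C\|f\|_{L^2}$, a fixed $T$ therefore keeps half of $\E f^2$ on $\{|t|\le T\}$. On that event $\Phi(t),\phi(t),h(t),\kappa(t)$ are bounded below. We call this argument \emph{truncation}.

\begin{lemma}\label{lem:basic}
The functions $\kappa,\kappa'$ are bounded on $\R$. Given $X$ and $R=1$, the variable $Y-M$ is sub-Gaussian with norm at most $C$. We have $\Prob(R=1)\ge c$. For unit $u$, the variable $u^Tz$ has $\psi_2$ norm at most $C$ and second moment at least $c$, both unconditionally and given $R=1$. Moreover,
\begin{gather*}
 \|\pi\|\le C,\qquad\|\pi_X\|\asymp G,\qquad\omega\le\|Q_\gamma\|_R\le CG^2,\\
 -\Cov_R(h(t),g^TX)\ge cG^2,\qquad \E_Rh(t)\ge c,\qquad\E_R\kappa(t)\ge c .
\end{gather*}
\end{lemma}
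\begin{proof}
Given $X$ and $R=1$, the cumulant generating function of $U$ is $x^2/2+\log\Phi(t+x)-\log\Phi(t)$. This gives \eqref{eq:cumulants}. Its second derivative is $1-h(t+x)<1$, so $Z=U-\lambda(t)$ satisfies $\E e^{xZ}\le e^{x^2/2}$. Hence $Y-M$ is sub-Gaussian, and the cumulants $\kappa(t),\kappa'(t)$ of $Z$ are bounded in $t$.

For a unit vector $u=(u_0,u_X)$,
$\E(u^Tz)^2\ge L^{-2}\|u_X\|^2+(u_0+u_X^T\E X)^2\ge c$.
Truncation gives $\Prob(R=1)\ge c$ and transfers this bound to respondents. The respondent law has density at most $C$ relative to $P$, so it is sub-Gaussian. The bounds on $\|\pi\|$, $\E_Rh$ and $\E_R\kappa$ follow.

Let $t'$ be an independent copy of $t$ under the respondent law. For each of the decreasing functions $F=\lambda$ and $F=h$, truncation gives
\[
 -\Cov_R(F(t),t)=\tfrac12\E|F(t)-F(t')||t-t'|\ge c\,\E[(t-t')^2;|t|,|t'|\le T]\ge cG^2 .
\]
Since $\Cov_R(\lambda(t),t)=\pi_X^T\Cov_R(X)g$, we get $\|\pi_X\|\ge cG$. Conversely, $\|\pi_X\|\le C\|\lambda(t)-\lambda(t_0)\|_R\le CG$. Finally $|Q_\gamma|\le C(g^TX)^2$ by Taylor's formula.
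\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
We first show that any two parameters with the same $\gamma$ satisfy
\begin{equation}\label{eq:hellinger}
 H\le C\{\|M-M'\|_R+\|V-V'\|_R+|a^3-a'^3|\}.
\end{equation}
For a bounded index this follows from \citet[Lemma C.1]{Song}. The argument below is uniform over $t\in\R$.

Fix $t$. The law of $Z$ is a unit-variance Gaussian restricted to a half-line, so $\Var F(Z)\le\E F'(Z)^2$ \citep{BL}. For centered $\varphi\in L^2$, the map $F'\mapsto\E[\varphi(Z)F(Z)]$ is thus a linear functional of norm at most $\|\varphi\|_2$. By the Riesz theorem it equals $\E[\varphi^\sharp(Z)F'(Z)]$ for some $\varphi^\sharp$ with $\|\varphi^\sharp\|_2\le\|\varphi\|_2$. Apply this to $\varphi(Z)=Z$. Taking $F(Z)=Z$ shows that $\E\varphi^\sharp=\Var Z$. Apply it again to $\varphi^\sharp-\Var Z$. We obtain $\varphi_2$ with $\|\varphi_2\|_2\le1$ and
\begin{equation}\label{eq:stein}
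 \E[ZF(Z)]-\Var Z\;\E F'(Z)=\E[\varphi_2(Z)F''(Z)]
\end{equation}
for every smooth $F$ with bounded derivatives.

The respondent outcome has the law of $M+aZ+\sqrt q\,N$, where $q=V-a^2\Var Z$. Its density is $p(y)=\E\,\mathsf k(y-M-aZ)$, with $\mathsf k$ the $N(0,q)$ density. Differentiate at fixed $M,V$. The heat equation, followed by \eqref{eq:stein} with $F(Z)=\mathsf k'(y-M-aZ)$, gives
\[
 \partial_ap=-\E[Z\mathsf k']-a\Var Z\;\E\mathsf k''=-a^2\E[\varphi_2(Z)\mathsf k'''].
\]
The score for $a$ is therefore $a^2q^{-3/2}\E[\varphi_2(Z)(N^3-3N)\mid Y]$, and its second moment is at most $6a^4/q^3$. By the same conditioning, the scores for $M$ and $V$ have second moments at most $1/q$ and $1/(2q^2)$.

At both endpoints, $q=\sigma^2-a^2\ge\sigma_-^2(1-\rho_+^2)$. Assume $|a'|\le|a|$. First move $a$ to $a'$ at fixed $(M,V)$, and then move $(M,V)$ linearly to $(M',V')$. The lower bound on $q$ holds along the whole path. By Minkowski's inequality, Hellinger distance is at most half the integral of the root Fisher information. The conditional distance is hence at most $C(|M-M'|+|V-V'|+|a^3-a'^3|)$. The nonresponse probabilities agree, so integrating its square against $\Phi(t)\,dP$ proves \eqref{eq:hellinger}.

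For the stated pairs, $M'-M=(a'-a)r$, or $(a'-a)Q_\gamma$ for the tangent shift. In (i), $V'=V$. In (ii), $V'-V$ equals $(a'^2-a^2)\{h(t_0)-h(t)\}$ or $-(a'^2-a^2)h(t)$. Substitute into \eqref{eq:hellinger} and use Lemma~\ref{lem:basic}.
\end{proof}

\section{Curvature exponents}\label{app:designs}
\begin{proof}[Proof of Theorem~\ref{thm:designs}]
(i) Let $G>0$, $y=g^TX/G$ and $F(y)=\{\lambda(t_0+Gy)+\lambda(t_0-Gy)\}/2$. Under $P_0$, even and odd functions are orthogonal on $\{|y|\le T\}$. The even part of an affine function is constant. With $y'$ an independent copy of $y$,
\[
 \omega^2\ge c\min_{b_0}\E_{P_0}[(F(y)-b_0)^2;|y|\le T]\ge c\,\E_{P_0}[(F(y)-F(y'))^2;|y|,|y'|\le T].
\]
Since $\kappa>0$, we have $F'(y)\ge cG^2y$ on $[0,T]$. Thus $|F(y)-F(y')|\ge cG^2|y^2-y'^2|$ in the last expectation. Now $\E_{P_0}(y^2-y'^2)^2\ge2\ell$, and a large fixed $T$ retains half of this. Hence $\omega^2\ge cG^4$.

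For the uniform law on the cube, $\Var\{(u^TX)^2\}=2/9-(2/15)\sum_ju_j^4\ge4/45$. A density between two constants changes sub-Gaussian norms and variances by bounded factors, so $L$ is independent of $d$. For a centered Gaussian law, $\Var\{(u^TX)^2\}\ge2L^{-4}$.

(ii) Take $g$ along the two-valued coordinate. Every function of that coordinate is affine on its support.

(iii) We first prove that
\begin{equation}\label{eq:turan}
 3\kappa\kappa''<4\kappa'^2\quad\text{on }\R .
\end{equation}
Put $F_j(t)=\int_0^\infty(y^j/j!)\phi(y-t)\,dy$, so that $F_0=\Phi$ and $F_j'=F_{j-1}$. From $1/\lambda(t)=\int_0^\infty e^{ty-y^2/2}dy$, the power series $\sum_jx^jF_j/F_0$ and $\sum_jx^j\lambda^{(j)}/(j!\lambda)$ are reciprocal. The two Jacobi--Trudi formulas for the partition $(2,2,2)$, or a direct expansion, give
\[
 \frac{4\kappa'^2-3\kappa\kappa''}{144\lambda^2}=F_0^{-3}\det[F_{2+j-i}]_{i,j=0}^2 .
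\]
Here $F_{2+j-i}=F_{2+j}^{(i)}$, and $\partial_t^i\phi(y-t)$ is $\phi(y-t)$ times a monic polynomial of degree $i$ in $y$. Row operations turn the determinant into
\[
 \frac1{2!\,3!\,4!}\det\Bigl[\int_0^\infty y^{2+i+j}\phi(y-t)\,dy\Bigr]_{i,j=0}^2 .
\]
This Gram determinant is positive, which proves \eqref{eq:turan}.

Put $\nu=|g_1|+|g_2|^{1/2}$. Uniformly in $t_0\in I$, Taylor's formula writes $\lambda(t)$ as a quadratic in $X_1$ plus $\alpha_3X_1^3+\alpha_4X_1^4+O(\nu^5)$. With derivatives evaluated at $t_0$,
\[
 \alpha_3=\kappa g_1g_2+\kappa'g_1^3/6,\qquad \alpha_4=\kappa g_2^2/2+\kappa'g_1^2g_2/2+\kappa''g_1^4/24 .
\]
On the curve $g_2=-\kappa'g_1^2/(6\kappa)$ we have $\alpha_3=0$, so $\psi(x)\le Cx^4$. On that curve, $\alpha_4=g_1^4(3\kappa\kappa''-5\kappa'^2)/(72\kappa)$, which is negative for $g_1\ne0$ by \eqref{eq:turan}. If $g_1=0$, then $\alpha_4=\kappa g_2^2/2$. So $\alpha_3$ and $\alpha_4$ vanish together only at $g=0$. Weighted homogeneity and compactness give $|\alpha_3|+|\alpha_4|\ge c\nu^4$ for $\nu\le1$. The functions $1,X_1,\ldots,X_1^4$ are linearly independent on the support. Hence $\omega\ge c\nu^4\ge cG^4$ for small $G$.

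By compactness it remains to check that $\omega>0$ when $g\ne0$. Otherwise, by analyticity, $\lambda(t(x))$ is a polynomial on $\R$, where $t(x)=t_0+g_1x+g_2x^2$. As $x\to\infty$, $t(x)$ tends to $+\infty$ or $-\infty$. Accordingly $\lambda(t(x))$ or $\lambda(t(x))+t(x)$ is a strictly positive polynomial tending to zero, which is impossible.

(iv) For bounded $X$, the function $\omega^2$ is real analytic near $\Gamma$. Indeed, it is obtained from expectations of uniformly analytic functions by inverting a nonsingular Gram matrix. Since $\Gamma$ is compact and semialgebraic, $\psi$ is globally subanalytic. A globally subanalytic function on $(0,B]$ either vanishes near $0$ or is asymptotic there to $cx^k$ with $c\ne0$ and $k$ rational \citep{vdD}. In the second case, monotonicity extends $\psi\asymp x^k$ to $(0,B]$, and $\psi\le Cx^2$ forces $k\ge2$.
\end{proof}

\section{Penalized pilot estimators}\label{app:pilots}
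In all upper bounds we may assume that $\eps$ is below a small class constant, because the loss is at most $4B^2$. An event is \emph{negligible} if its probability is at most $C_pn^{-p}$ for every $p$. We discard finitely many negligible events without further comment.

The symbol $\xi$ denotes a nonnegative random variable, possibly different at each occurrence, with $\E\xi^p\le C_p$ for all $p$. Constants, and sums, products and positive powers of such variables, are of the same type. We use Rosenthal's inequality in Hilbert space \citep{Pinelis}: for $p\ge2$, the mean $\overline W$ of $n$ independent copies of $W$ satisfies
\begin{equation}\label{eq:rosenthal}
 \|\overline W-\E W\|_{L^p}\le C_p\bigl(n^{-1/2}\|W\|_{L^2}+n^{-1+1/p}\|W\|_{L^p}\bigr).
\end{equation}

\begin{lemma}\label{lem:process}
Let $W$ have dimension at most $2d+3$ and subexponential norms $\|u^TW\|_{\psi_1}\le C$ for unit $u$. Let $\Prob_n$ average over a number of independent copies comparable to $n$. The following hold outside negligible events.
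\begin{enumerate}
\item[(a)] If $\E W=0$, then $|x^T\Prob_nW|\le\frac\mu2\|x\|_1+(C\eps+\xi\delta)\|x\|$ for all $x$.
\item[(b)] If $\E WW^T\succeq cI$, there are $c_1,c_2>0$ such that $\Prob_n\min\{(u^TW)^2,1\}\ge c_2$ for all unit $u$ with $\mu\|u\|_1\le c_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $\Lambda=\log(ed/s)$ and let $s\le j\le n/\Lambda$. The $j$-sparse unit vectors have a $1/2$-net, taken support by support, of size at most $e^{Cj\Lambda}$. By Bernstein's inequality and the choice of $C_1$, with probability at least $1-e^{-j\Lambda}$ every subvector of $\Prob_nW$ with at most $j$ entries has norm less than $\sqrt j\mu/2$. On that event fewer than $j$ entries exceed $\mu/2$ in absolute value. Thus
\[
 |x^T\Prob_nW|\le\tfrac\mu2\|x\|_1+\tfrac12\sqrt j\mu\|x\| .
\]
Let $j_*$ be the least $j$ for which the event holds. It exists outside an event of probability $e^{-n/2}$, and $(j_*-s)\Lambda$ has an exponential tail. Hence $\sqrt{j_*}\mu\le C\eps+\xi\delta$.

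(b) By the Paley--Zygmund inequality, $\E\min\{(u^TW)^2,1\}\ge3c_2$ for some $c_2>0$. Let $\overline W$ be the average of the copies multiplied by independent random signs. Bernstein's inequality gives
\[
 \sum_j\E(|\overline W_j|-\mu)_+^2\le Cdn^{-1}e^{-cn\mu^2}\le C\eps^2 .
\]
So $\E\sup_u|u^T\overline W|\le c_1+C\eps$ over the stated vectors $u$. By symmetrization and contraction, the expected uniform deviation of $\Prob_n\min\{(u^TW)^2,1\}$ is at most $C(c_1+\eps)$. This is at most $c_2$ for small $c_1$ and $\eps$. The bounded differences inequality finishes the proof.
\end{proof}

We use the following deterministic fact twice. Suppose $\|x\|\le C$ and
\begin{equation}\label{eq:basic}
 \mathcal B(x)+\tfrac\mu2\|x\|_1\le\alpha\|x\|+\alpha^2,
\end{equation}
where $\mathcal B(x)\ge0$, and $\mathcal B(x)\ge c\|x\|^2$ if $\mu\|x\|_1\le c_1\|x\|$. Outside this cone, $\mu\|x\|_1\ge c_1\|x\|\ge c\|x\|^2$. So the left side of \eqref{eq:basic} is always at least $c\|x\|^2$, and
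\begin{equation}\label{eq:basic-conclusion}
 \|x\|\le C\alpha,\qquad\mu\|x\|_1\le C\alpha^2 .
\end{equation}

\begin{lemma}\label{lem:probit}
For $\theta\in\Theta_s$, the estimator \eqref{eq:probit} satisfies $\|\wh\gamma-\gamma\|\le C\eps+\xi\delta$ and $\mu\|\wh\gamma-\gamma\|_1\le\xi\eps^2$.
\end{lemma}
\begin{proof}
Put $x=\wh\gamma-\gamma$ and $\mathcal B(x)=\Prob_1\{\Psi(t+x^Tz)-\Psi(t)-\Phi(t)x^Tz\}$. Since $\Psi''=\phi$, the summand is nonnegative. For $|t|\le T$ it is at least
\[
 c\min\{(x^Tz)^2,|x^Tz|\}\ge c\|x\|^2\min\{(x^Tz)^2/\|x\|^2,1\}.
\]
Lemma~\ref{lem:process}(b), applied to $W=z\mathbf 1\{|t|\le T\}$, gives the cone condition.

By optimality, $\mathcal B(x)\le x^T\Prob_1\{R-\Phi(t)\}z+\mu(\|\gamma\|_1-\|\wh\gamma\|_1)$. By sparsity, $\|\gamma\|_1-\|\wh\gamma\|_1\le2\sqrt{s+1}\|x\|-\|x\|_1$. Lemma~\ref{lem:process}(a) now gives \eqref{eq:basic} with $\alpha=C\eps+\xi\delta$.
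\end{proof}

\section{The moment estimator}\label{app:moment}
Here $s=d$. We treat $J=G$ and the known-scale version $J=1$ together. Outside a negligible event, each fold contains at least $cn$ respondents. Given their number, they are independent draws from the respondent law. Their Gram matrices for $z$ have eigenvalues in $[c,C]$ outside an event of probability $Ce^{-cn}$ \citep[Theorem 5.39]{Vershynin}.

By Lemma~\ref{lem:probit}, the event $\|\wh\gamma-\gamma\|>\tau$ is negligible, since it requires $\xi>n^{1/6}$. Apply \eqref{eq:rosenthal} to $z\zeta$ and $zr$, and recall that $\lambda$ is Lipschitz. This gives
\begin{equation}\label{eq:pilots}
 \|\wh\gamma-\gamma\|+\|\wh\eta-\eta\|+\|\wh\pi-\pi\|\le\xi\eps .
\end{equation}
From now on population moments are conditional on fold 1. We also use the Taylor bound
\begin{equation}\label{eq:taylor}
 |\lambda(t')-\lambda(t)+h(t_0)(t'-t)|\le C|t'-t|\,(|t'-t|+|g^TX|).
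\end{equation}

\begin{lemma}[Empirical curvature]\label{lem:curvature}
We have
\[
 \wh\omega\ge c\,\underline\omega-\xi(\eps^2+\delta^{2/3}),\qquad
 \wh\omega\ge\omega/4-\xi(G\eps+\eps^2+\delta^{2/3}).
\]
\end{lemma}
\begin{proof}
Let $f_*$ minimize $\|f\|_R$ over $\mathcal C$, with coefficients $\gamma_*,b_*$. Put $\omega_*=\|f_*\|_R$ and $t_*=\gamma_*^Tz$. Then $\|b_*\|\le C$, all moments of $f_*$ are bounded, and $\|\gamma_*-\gamma\|\le2\tau$. The function $f_0=\lambda(t_*)-b_*^Tz$ satisfies $\|f_0-f_*\|_R\le C\tau^2$. By \eqref{eq:taylor},
\begin{equation}\label{eq:pop1}
 \omega_*\ge\omega-C(G+\tau)\tau .
\end{equation}
Since $(\log\Phi)'(x)=\lambda(x)\le1+|x|$, we have $\Phi(t_*)\le3\Phi(t)$ whenever $|t_*-t|(1+|t|+|t_*|)\le1$. By Markov's inequality, this condition fails with probability at most $C\tau^8$. Thus $\E\Phi(t_*)f_0^2\le3\E\Phi(t)f_0^2+C\tau^4$, and
\begin{equation}\label{eq:pop2}
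 \omega_*\ge c\,\omega(\gamma_*)-C\tau^2\ge c\,\underline\omega-C\tau^2 .
\end{equation}
In view of \eqref{eq:pop1}--\eqref{eq:pop2}, it suffices to show that $\wh\omega\ge\omega_*/4-\xi\tau^2$ when $\omega_*\ge n^{-1/3}$.

H\"older's inequality gives $\E_Rf_*^4\le\omega_*^{3/2}(\E_Rf_*^{10})^{1/4}$. For $p\ge4$, \eqref{eq:rosenthal} then bounds the $L^p$ norm of $\|f_*\|_n^2/\omega_*^2-1$ by
\[
 C_p(n^{-1/2}\omega_*^{-5/4}+n^{-1+1/p}\omega_*^{-2})\le C_pn^{-1/12}.
\]
So $\omega_*^2/2\le\|f_*\|_n^2\le2\omega_*^2$ outside a negligible event.

Next let $W=f_*\cdot(z,h(\wh t)z)$. A net argument shows that $\|z\|^2\le C(d+\log n)$ except with respondent probability $n^{-4}$. Hence $\E_R\|W\|^2\le C(d+\log n)\omega_*^2$. Also $\|W\|_{L^p}\le C_p\sqrt d$. For $p\ge6$, both terms in \eqref{eq:rosenthal} are at most $C_p\tau\omega_*$. Therefore
\[
 \|\E_nW-\E_RW\|\le\xi\tau\omega_* .
\]

Write $\wh f-f_*=x_1^Tz+h(\wh t)x_2^Tz$, with $\|x_2\|\le2\tau$. Since $\|\wh f\|_n\le\|f_*\|_n$, the Gram bounds give $\|x_1\|\le C(\omega_*+\tau)$. By convexity, $\E_R[f_*(f-f_*)]\ge0$ for every $f\in\mathcal C$. It follows that
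\[
 \sqrt2\,\omega_*\wh\omega\ge\E_n[f_*\wh f\,]\ge\omega_*^2/2-\xi\tau\omega_*(\omega_*+\tau).
\]
Thus $\wh\omega\ge\omega_*/3-\xi\tau\omega_*-\xi\tau^2$. Finally use $\xi\tau\le1/12+3\xi^2\tau^2$ and $\omega_*\le C$.
\end{proof}

\begin{lemma}[The three equations]\label{lem:equations}
We have
\begin{gather}
 |S_1-a\wh K_1|+|S_2-a^2\wh K_2|\le\xi\{\delta+\eps^2+|a|\eps(G+|a|)\},\label{eq:S12}\\
 |S_3-a^3\wh K_3|\le\xi(\delta+a^2\eps+\eps^3),\label{eq:S3}\\
 \sgn(a)S_1\ge|a|\wh\omega-\xi(\delta+|a|\eps^2),\label{eq:S1sign}\\
 \wh K_1\ge\wh\omega,\qquad|\wh K_2|\ge cJ-C\omega-\xi\eps,\qquad|\wh K_3|\ge c-C\omega-\xi\eps .\label{eq:K}
\end{gather}
\end{lemma}
\begin{proof}
\emph{First equation.} The projection property gives $\E_n[wz]=0$ and $\E_n[wf]\ge\wh\omega$ for all $f\in\mathcal C$. Also $\|w\|_n\le1$, and $w$ does not use the outcomes of fold 2. Given the covariates, $\E_n[w(Y-M)]$ is therefore sub-Gaussian with norm at most $C\delta$. Hence
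\[
 |S_1-a\E_n[w\lambda(t)]|\le\xi\delta .
\]
By \eqref{eq:taylor} and $\E_n[wz]=0$, we have $|\E_n[w\lambda(t)]-\wh K_1|\le\xi(G\eps+\eps^2)$. This proves the bound on $S_1$ in \eqref{eq:S12}.

Taking $\gamma'=\wh\gamma$ and $b=0$ in $\mathcal C$ gives $\wh K_1\ge\wh\omega$. Taking $\gamma'=\gamma$ and $b=0$ gives a member of $\mathcal C$ within $\xi\eps^2$ of $\lambda(t)$ in $\|\cdot\|_n$. So $\E_n[w\lambda(t)]\ge\wh\omega-\xi\eps^2$, which proves \eqref{eq:S1sign}.

\emph{Second and third equations.} Put
\[
 K_2=\Cov_R(r^2-h(t),\wh u^TX),\qquad K_3=\E_R\{\kappa(t)-3h(t)r+r^3\}.
\]
By \eqref{eq:pilots} and \eqref{eq:rosenthal}, $|\wh K_j-K_j|\le\xi\eps$ for $j=2,3$, and $S_2,S_3$ are within $\xi\delta$ of their population versions. Write $\wh\zeta=\zeta+\Delta$, where $\Delta=(\eta-\wh\eta)^Tz$ has $\psi_2$ norm at most $\xi\eps$. Let $\Delta_0=\Delta-\E_R\Delta$. By \eqref{eq:moments}, those population versions are
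\begin{gather*}
 a^2K_2+\Cov_R(2ar\Delta+\Delta^2,\wh u^TX),\\
 a^3K_3+3a^2\E_R[\{r^2-h(t)\}\Delta_0]+3a\E_R[r\Delta_0^2]+\E_R\Delta_0^3 .
\end{gather*}
Since $\omega\le CG$ and $|a|\eps^2\le a^2\eps+\eps^3$, we obtain \eqref{eq:S12} and \eqref{eq:S3}.

The terms containing $r$ contribute at most $C\omega$ to $K_2$ and $K_3$. For $G>0$ we have $\|\wh u-g/G\|\le2\|\wh g-g\|/G$ and $\|h(t)-h(t_0)\|_R\le CG$. Lemma~\ref{lem:basic} then gives $-\Cov_R(h(t),\wh u^TX)\ge cG-\xi\eps$. Together with $\E_R\kappa(t)\ge c$, this proves \eqref{eq:K}.

With known scale, put $K_2=\E_R\{r^2-h(t)\}$ instead. Then $|K_2|\ge c-C\omega$, and the population version of $S_2$ is $a^2K_2+\E_R\Delta^2$. The same bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
\emph{Magnitude.} Put $v=|\wh m-|a||$ and $m=\max(\wh m,|a|)$, so $v\le m\le\sigma_+$. Comparing the criterion of Step 4 at $\wh m$ and at $|a|$ gives
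\[
 v\,(|\wh K_1|+|\wh K_2|m+|\wh K_3|m^2)\le2\sum_{j=1}^3|S_j-a^j\wh K_j| .
\]
Bound the left side below by Lemma~\ref{lem:curvature} and \eqref{eq:K}. Give the last two terms a small fixed weight, so that $\omega/4$ absorbs their terms $-C\omega$. The result is
\[
 v(\omega+Jm+m^2)\le\xi\{\delta+v\delta^{2/3}+\eps^2+m\eps(G+m)\}.
\]
Consider which term in braces is largest, and recall that $J\ge cG$.
\begin{itemize}
\item If it is the fourth, then $v\le\xi\eps$.
\item If it is the third, then $Gv^2\le\xi\eps^2$, so $Gv\le\xi\eps$.
\item If it is the second, then $v^2\le\xi\delta^{2/3}$, so the right side is at most $\xi\delta$. The same is true if it is the first.
\end{itemize}
When the right side is at most $\xi\delta$, each of $v(\omega+J|a|+a^2)$, $Jv^2$ and $v^3$ is at most $\xi\delta$. These bounds give $vD\le\xi\delta$. In all cases,
\begin{equation}\label{eq:magnitude}
 Gv\le\xi(\eps+G\delta/D).
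\end{equation}

\emph{Sign.} Suppose $a\ne0$ and Step 4 chooses the wrong sign. By \eqref{eq:S3} and \eqref{eq:S1sign},
\[
 |a|\wh\omega+|a|^3|\wh K_3|\le\xi(\delta+a^2\eps+\eps^3).
\]
Lemma~\ref{lem:curvature} and \eqref{eq:K} give $\wh\omega+|\wh K_3|\ge c-\xi(\eps+\delta^{2/3})$. Combine this with the first bound of Lemma~\ref{lem:curvature} and $|a|\le\sigma_+$ to get
\[
 |a|(\underline\omega+a^2)\le\xi(\delta+|a|\delta^{2/3}+a^2\eps+\eps^3).
\]
If one of the last two terms is largest, then $|a|\le\xi\eps$. If the second is largest, then $|a|\le\xi\delta^{1/3}$, and the right side is at most $\xi\delta$. So a wrong sign implies $|a|\le\xi\eps$ or $\sqrt n|a|(\underline\omega+a^2)\le\xi$.

\emph{Slopes.} Since $\beta=\eta_X-a\pi_X$, \eqref{eq:pilots} gives $\|\wh\beta-\beta\|\le\xi\eps+CG|\wh a-a|$. Therefore
\[
 \|\wh\beta-\beta\|\le\xi(\eps+G\delta/D)+C|a|G\,\mathbf 1\{\xi\ge\sqrt n|a|(\underline\omega+a^2)\}.
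\]
Square, take expectations and apply Markov's inequality. If the sign is known, the indicator is absent. This also proves the upper bound in Theorem~\ref{thm:restricted}(ii).
\end{proof}

\section{The sparse estimator}\label{app:sparse}
We prove the upper bound in Theorem~\ref{thm:sparse}. Moments are conditional on the earlier folds.

\paragraph{Pilots.}
If $\wh g$ is replaced by $\eps\mathbf e_1$, then $G\le\xi\eps$ and $\|g\|_1\le\sqrt sG$. So in either case Lemma~\ref{lem:probit} gives
\[
 \|\wh\gamma-\gamma\|\le\xi\eps,\qquad\mu\|\wh\gamma-\gamma\|_1\le\xi\eps^2,\qquad\wh G\ge\eps,\qquad G\le\xi\wh G .
\]
Differentiating $Q_\gamma$ in $\gamma$ shows that, for $u=(u_0,u_X)$,
\begin{equation}\label{eq:Qder}
\begin{aligned}
 |u^T\nabla Q_\gamma|&\le C|g^TX|(|u_0|+|u_X^TX|),\\
 |u^T\nabla^2Q_\gamma u|&\le C(1+|g^TX|)(|u_0|+|u_X^TX|)^2 .
\end{aligned}
\end{equation}
Put $\vartheta=(\bar\beta+a\pi^\circ,a\wh G^2)$. It has bounded norm and at most $2s+2$ nonzero entries, and
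\[
 M=\vartheta^T\wh W+a\,\Delta Q,\qquad \Delta Q=Q_\gamma-Q_{\wh\gamma},\qquad\|\Delta Q\|_{\psi_1}\le\xi\wh G\eps .
\]
The vector $\wh W$ has bounded $\psi_1$ norm in every unit direction. Curvedness at $\wh\gamma$ shows that its last coordinate is at $L^2(P)$ distance at least $c$ from the span of $z$. Hence $\E\wh W\wh W^T\succeq cI$, and truncation gives $\E R\wh W\wh W^T\succeq cI$. So Lemma~\ref{lem:process}(b) applies to $R\wh W$.

Let $x=\wt\vartheta-\vartheta$. Optimality and Young's inequality give
\[
 \tfrac14\Prob_2R(x^T\wh W)^2\le x^T\Prob_2R(Y-M)\wh W+\Prob_2(a\,\Delta Q)^2+\mu(\|\vartheta\|_1-\|\wt\vartheta\|_1).
\]
Apply Lemma~\ref{lem:process}(a) to $R(Y-M)z$, and \eqref{eq:rosenthal} to the last coordinate. We obtain \eqref{eq:basic} with $\alpha=\xi\eps$. By \eqref{eq:basic-conclusion},
\begin{equation}\label{eq:lasso}
 \|\wt\vartheta-\vartheta\|\le\xi\eps,\qquad\mu\|\wt\vartheta-\vartheta\|_1\le\xi\eps^2,\qquad\|M-\wt M\|_{\psi_1}\le\xi\eps .
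\end{equation}

\paragraph{Debiasing.}
Suppose $u^T\Sigma u\ge c\|u\|^2$ whenever $\mu\|u\|_1\le c_1\|u\|$. Take $C_3\ge1/c_1$. Any $u$ at which the objective in \eqref{eq:debias} is nonpositive lies in this cone and satisfies $u^T\Sigma u\le2\|u\|$. Such $u$ form a compact set, so a minimizer exists. With the optimality conditions, we get for all $j$
\begin{equation}\label{eq:weights}
 u_j(\Sigma)^T\Sigma\,u_j(\Sigma)\le C,\qquad\|\Sigma u_j(\Sigma)-\mathbf e_j\|_\infty\le C\mu .
\end{equation}
This applies to $\wh\Sigma$. With $u=u_Q(\wh\Sigma)$,
\[
 S_1-a\wh G^2=(\wh\Sigma u-\mathbf e_Q)^T(\vartheta-\wt\vartheta)+\Prob_3R(u^T\wh W)(Y-M)+a\,\Prob_3R(u^T\wh W)\Delta Q .
\]
The first term is at most $\xi\eps^2$ in absolute value. The second is conditionally sub-Gaussian with norm at most $C\delta$. The third is at most $\xi|a|\wh G\eps$ by Cauchy--Schwarz.

Let $\Delta_0$ be $M-\wt M$ centered under the respondent law. The population version of $S_3$ is
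\[
 a^3\E_R\kappa(t)-3a^2\E_R[h(t)\Delta_0]+\E_R\Delta_0^3 .
\]
Thus $|S_3-a^3\wh\kappa|\le\xi(\delta+a^2\eps+\eps^3)$. Also $\wh\kappa\ge c$, by truncation and Hoeffding's inequality.

\paragraph{Conclusion.}
Put $v=|\wh a-a|$. The cubic defining $\wh a$ is increasing, and $a^2+a\wh a+\wh a^2\ge c(a^2+v^2)$. Therefore
\begin{equation}\label{eq:sparse-key}
 v(\wh G^2+a^2+v^2)\le\xi\{\delta+\eps^2+\eps(\wh G^2+a^2)\}.
\end{equation}
If the last term in braces is largest, then $v\le\xi\eps$. If the second is largest, then $v\wh G\le\xi\eps^2/\wh G\le\xi\eps$. If the first is largest, then $v\le\xi\delta/(\wh G^2+a^2+\delta^{2/3})$. The function $x\mapsto x\delta/(x^2+a^2+\delta^{2/3})$ is $1$-Lipschitz, so
\begin{equation}\label{eq:sparse-final}
 v\wh G\le\xi\Bigl(\eps+\frac{G\delta}{G^2+a^2+\delta^{2/3}}\Bigr)\le\xi(\eps+\delta^{2/3}).
\end{equation}
Since $\beta=\vartheta_X+ah(t_0)g$, we have $\|\wh\beta^{(s)}-\beta\|\le\xi\eps+v\wh G$. This proves the upper bound.\qed

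\section{Lower bounds and minimax formulas}\label{app:lower}
We use two standard reductions \citep[Chapter 2]{Tsybakov}.

\emph{Two points.} If $H^2\le1$ and $nH^2\le A$, every test between the two parameters has maximal error at least $e^{-2A}/4$. Every slope estimator then has maximal risk at least $e^{-2A}\|\beta-\beta'\|^2/16$.

\emph{Many points.} Change only $\beta$, by a vector $x$. The Kullback--Leibler divergence for the complete data $(X,U,Y)$ is $\E(x^TX)^2/\{2(\sigma^2-a^2)\}\le C\|x\|^2$, and it bounds the divergence for the observed data. By the Varshamov--Gilbert argument, the unit ball contains a $c$-separated set of $s$-sparse vectors of log cardinality at least $cs\log(ed/s)$. Multiply this set by a small constant times $\min(\eps,1)$ and add it to $\beta$. Fano's inequality, or two points if the set is small, gives the lower bound $c\min(\eps^2,1)$. This holds around every interior parameter in each class considered here.

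\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
For the lower bound, fix $\gamma\in\Gamma$. Take $\bar\beta=0$ and $a=c\delta/(\omega+\delta^{2/3})$ with $c$ small. The reflection lies in $\Theta$, has $H\le\delta$, and has squared slope gap at least $cG^2/(n\omega^2+n^{1/3})$. Take the supremum over $\gamma$ and combine with the many-point bound.

For the upper bound, use \eqref{eq:upper} with $p=1$. Clearly $G^2/(nD^2)\le\Omega_n^2$. Since $a^2/(1+na^6)\le n^{-1/3}$, the last term of \eqref{eq:upper} is at most $CG^2/(n\underline\omega^2+n^{1/3})$. If $G\ge4\tau$, every $\gamma'$ in the definition of $\underline\omega$ has $\|g'\|\ge G/2$, so this term is at most $C\Omega_n^2$. If $G<4\tau$, it is at most $C\tau^2n^{-1/3}\le Cd/n$.

Finally,
\[
 \Omega_n^2=\sup_{0<x\le B}\frac{x^2}{n\psi(x)^2+n^{1/3}} .
\]
The bounds $0\le\psi\le Cx^2$ give the stated range. For finite $k$ the supremum has its order at $x\asymp n^{-1/(3k)}$. For $k=\infty$ take a fixed $x$ with $\psi(x)=0$.
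\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:sparse}]
On the stated neighborhood, $\mathcal R(\theta')\asymp\mathcal R(\theta)$. So the estimator for sparsity $\min(2s,d)$ gives the local upper bound.

For the lower bound, take the tangent shift with $v=c\delta/(G^2+a^2+\delta^{2/3})$. For small $c$ it lies in the neighborhood and has $H\le Cv(G^2+a^2+v^2)\le\delta$. Its slope gap is $h(t_0)vG$. With the many-point bound, this gives $c\mathcal R(\theta)$.

At $\bar\beta=0$, $a=0$ and $g=Bn^{-1/6}\mathbf e_1$, all these alternatives lie in $\Theta_s$. There $\mathcal R(\theta)\asymp\eps^2+n^{-2/3}$, which is also the order of its supremum.
\end{proof}

\begin{proof}[Proof of the risk statements in Theorem~\ref{thm:restricted}]
The reflection and the many-point bound keep $\sigma$ fixed, which proves (i).

In (ii), the upper bound was proved in Appendix~\ref{app:moment}. If $|a'-a|\le\delta/D$, then $J|a'-a|\le\sqrt{J\delta}$ and $|a'-a|\le\delta^{1/3}$. Hence $D$ has constant order on the neighborhood. Now take the shift with $v=c\delta/D$ in the direction of the known sign. The same two inequalities give $H\le CvD\le\delta$, and the slope gap is at least $cG\delta/D$. With the many-point bound, this proves the local statement.

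The quantity $G^2/(nD^2)$ is largest at $a=0$, which gives the global formula. For finite $k$, the supremum has its order at $G\asymp n^{-1/(4k-2)}$ when $J=G$, and at $G\asymp n^{-1/(4k)}$ when $J=1$. For $k=\infty$, take a fixed $g\ne0$ with $\omega=0$. These choices give the table.
\end{proof}

\section{Support recovery}\label{app:support}
\begin{proof}[Proof of Theorem~\ref{thm:support} and its restricted versions]
For fixed $d$ we have $d/n=O(\Omega_n^2)$. Thresholding $|\wh\beta_j|$ at $b_n/2$ therefore fails with probability at most $C_d\Omega_n^2/b_n^2$.

Conversely, suppose $b_n\le A\Omega_n$ along a subsequence, so $b_n\to0$ there. Choose $\gamma$ attaining at least half the supremum in $\Omega_n^2$. Let $\pi_j$ be an entry of $\pi_X$ of largest absolute value, so $|\pi_j|\ge cG/\sqrt d$. Take $\beta_0=\beta_j=0$, let the other slopes equal $B/(2\sqrt d)$, and put
\[
 a=\frac{b_n}{2|\pi_j|}\le\frac{C_{A,d}\,\delta}{\omega+\delta^{2/3}} .
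\]
The reflection has $|\beta_j'|=b_n$. For large $n$ both parameters lie in $\Theta(b_n)$, their supports differ, and $nH^2$ is bounded. The two-point bound rules out recovery. This pair has a common scale.

If the sign is known, start from $a=0$ and use the shift with $v=b_n/|\pi_j|\le C_{A,d}\,\delta/D$. Again $|\beta_j'|=b_n$ and $nH^2$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support-hd}]
\emph{Necessity.} Suppose $n^{1/3}b_n$ is bounded along a subsequence. Take $\bar\beta=0$, $a=0$ and $g=x\mathbf e_1$, where $h(t_0)x^2=b_n$. The tangent shift to $a'=x$ has $\beta'=b_n\mathbf e_1$ and $H\le Cx^3=O(\delta)$. So recovery is impossible.

Suppose instead that $n^{1/3}b_n\to\infty$, but $b_n<c\sqrt{\log(ed)/n}$ along a subsequence. Then $d\to\infty$ and $b_n\to0$ there. The $d$ parameters $\beta=b_n\mathbf e_j$ have pairwise $n$-sample divergences at most $Cc^2\log(ed)$. For small $c$, Fano's inequality rules out recovery.

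\emph{Sufficiency.} Here $\eps^2\le\delta$. Run the procedure of Section~\ref{sec:sparse} on three folds, and use a fourth to debias both equations together. Define vectors in $\R^{2d+3}$ and residuals by
\[
\begin{aligned}
 W_1&=\phi(\wh t)\,(z,0),& y_1&=R-\Phi(\wh t),\\
 W_2&=\Phi(\wh t)\,(\wh a\nabla Q_{\wh\gamma},\wh W),\qquad& y_2&=R(Y-\wt M).
\end{aligned}
\]
Put $\Delta=(\gamma-\wh\gamma,\vartheta-\wt\vartheta)$, so $\mu\|\Delta\|_1\le\xi\eps^2$. Taylor's formula gives $\E[y_i\mid X]=W_i^T\Delta+\varsigma_i$. By \eqref{eq:Qder}, \eqref{eq:lasso} and \eqref{eq:sparse-final},
\[
 (\Prob_4\varsigma_i^2)^{1/2}\le\xi(\eps^2+|\wh a-a|\wh G\eps)\le\xi(\eps^2+\eps\delta^{2/3})\le\xi\delta .
\]

Let $\Sigma=\Prob_4(W_1W_1^T+W_2W_2^T)$. Split a vector as $u=(u',u'')$, in the same way as $\Delta$. Truncation gives $\|u^TW_1\|_{L^2}\ge c\|u'\|$ and $\|u^TW_2\|_{L^2}\ge c\|u''\|-C\|u'\|$. Hence $\E\Sigma\succeq cI$. Apply Lemma~\ref{lem:process}(b) to $W=W_1\pm W_2$, with an independent random sign. Since $(u^TW)^2\le2\sum_i(u^TW_i)^2$, the matrix $\Sigma$ satisfies the cone condition, and \eqref{eq:weights} holds.

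Define $(\check\gamma,\check\vartheta)$ by adding $u_j(\Sigma)^T\Prob_4(y_1W_1+y_2W_2)$ to coordinate $j$ of $(\wh\gamma,\wt\vartheta)$. Its error in that coordinate is
\[
 (\Sigma u_j-\mathbf e_j)^T\Delta+\sum_{i=1}^2\Prob_4(u_j^TW_i)\varsigma_i+\sum_{i=1}^2\Prob_4(u_j^TW_i)(y_i-\E[y_i\mid X]).
\]
The first two terms are at most $\xi\delta$, simultaneously in $j$. By \eqref{eq:lasso}, the maximum of $|M-\wt M|$ over fold 4 is at most $\xi\eps n^{1/8}$. This is at most $1$ outside a negligible event, because $\eps\le n^{-1/4}$. Given the covariates, the last term is then sub-Gaussian with norm at most $C\delta$. Consequently every coordinate has error at most $C\sqrt{\log(ed)/n}+\xi\delta$, and $|\check\vartheta_Q-a\wh G^2|\le\xi\delta$.

If $\wh G\ge n^{-1/6}$, let $\check a$ be $\check\vartheta_Q/\wh G^2$, clipped to $[-\sigma_+,\sigma_+]$. Otherwise let $\check a=\wh a$; since $\eps^2\le\delta$, \eqref{eq:sparse-key} gives $|\wh a-a|\le\xi\delta^{1/3}$. In both cases
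\[
 G|\check a-a|\le\xi\wh G|\check a-a|\le\xi n^{-1/3}.
\]
Therefore $\check\beta=\check\vartheta_X+\check a\,h(\check t_0)\check g$ satisfies
\[
 \|\check\beta-\beta\|_\infty\le C\sqrt{\log(ed)/n}+\xi n^{-1/3}.
\]
Under the two stated conditions, thresholding $|\check\beta_j|$ at $b_n/2$ recovers the support with probability tending to one uniformly.
\end{proof}

\end{document}
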